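\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{thmdef}[lem]{Theorem-Definition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\newtheorem{defn}[lem]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Var}{Var}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{X_\infty}
\newcommand{\Y}{Y_\infty}
\newcommand{\Ui}{U_\infty}
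\newcommand{\Ti}{T_\infty}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fj}{\mathfrak{j}}

\title[Equivariant motivic integration for group schemes]{Equivariant motivic integration for group schemes and the motivic zeta function in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an equivariant change of variables formula for any flat group scheme of finite type acting on formal schemes over any complete discrete valuation ring. The proof factors equivariant morphisms by means of dilatations. For finite group schemes we construct weak N\'eron models with regular quotient stack, and use them to define a volume Poincar\'e series with an action of the full group scheme $\hat\mu$. We compute this series on normal crossing models with arbitrary multiplicities, and we show, without resolution of singularities, that it recovers Denef and Loeser's motivic zeta function over every perfect field.
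\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $R$ be a complete discrete valuation ring with residue field $k$, and let $G$ be a finite group acting on $R$, trivially on $k$. Hartmann \cite{Ha} extended the motivic integration of Sebag \cite{Se} and Loeser--Sebag \cite{LS} to formal $R$-schemes $\X$ with a compatible $G$-action. Her integrals lie in $\M^G_{X_0}$, the localized Grothendieck ring of $G$-varieties over the special fiber $X_0$. Besides the scissors relation, one only imposes that an affine bundle of rank $r$ over $B$ with affine $G$-action has class $[B]\LL^r$.

Her main theorem \cite[Theorem 4.18]{Ha} concerns an equivariant morphism $h:\Y\to\X$ of smooth formal schemes which is an open immersion on generic fibers and a bijection on unramified points. It states that
\begin{equation}\label{cv}
\int_{\X}\LL^{-\alpha}\,d\mu^G=\int_{\Y}\LL^{-(\alpha\circ h+\ord(\Jac_h))}\,d\mu^G\in\M^G_{X_0}
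\end{equation}
for every naively $G$-integrable function $\alpha$ on the Greenberg scheme $\Gr(\X)$. The hypotheses are that $G$ is abelian and tame, that $R$ has equal characteristic, and that $k$ is perfect and contains all roots of unity. In characteristic zero she uses \eqref{cv} to define the equivariant volume Poincar\'e series
\[
S(\X,\omega;T)=\sum_{d>0}\Big(\int_{\X(d)}\lvert\omega(d)\rvert\Big)T^d\in\M^{\hat\mu}_{X_0}[\![T]\!]
\]
of a gauge form $\omega$. Here $\X(d)$ is obtained by adjoining a $d$-th root of a uniformizer. She computes this series on an embedded resolution, and deduces that it recovers the motivic zeta function $Z(f;T)$ of Denef and Loeser \cite{DL01} with its $\hat\mu$-action. This refines results of Nicaise and Sebag \cite{NS07,NS08}.

The closest later work is that of L\^e and Nguyen \cite{LN}. They allow finite group schemes over $k$, still in equal characteristic. Their value ring is the quotient of Hartmann's in which all lifts of an action on $V$ to $V\times\A^n$ have the same class. Their equivariant N\'eron smoothenings require $G$ to be smooth, and their formula for the $d$-th coefficient of $S$ requires a tame resolution and $d$ prime to the characteristic. Bultot and Nicaise \cite{BN} compute volume Poincar\'e series in arbitrary characteristic on log smooth models. Satriano and Usatine \cite{SU} prove change of variables formulas for Artin stacks over a field, with values in a completed non-equivariant Grothendieck ring.

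\medskip
\noindent
In the first part of this paper we remove the hypotheses on $G$ and $R$ from \eqref{cv}. We allow $G$ to be any flat group scheme of finite type, see Section~\ref{actions}. So it may be non-abelian, wild, non-reduced or of positive dimension.

\begin{thm*}[Change of variables formula, Theorems \ref{main} and \ref{greenberg}]
Let $h:\Y\to\X$ be a $G$-equivariant morphism of smooth formal $R$-schemes of pure relative dimension. Assume that $h_\eta$ is an open immersion, and that $\Y(R')\to\X(R')$ is bijective for all finite extensions $R'/R$ of ramification index one.
\begin{enumerate}
\item[(a)] For arbitrary $R$ and $G$, Formula \eqref{cv} holds for all $\alpha$ that factor through $X_0$.
\item[(b)] If $R=k[\![t]\!]$ and $G$ is a group scheme over $k$, it holds for all $\alpha$.
\item[(c)] If $R$ has mixed characteristic, $k$ is perfect, and $G$ is a finite group acting trivially on $k$, it holds for all $\alpha$ modulo universal homeomorphisms.
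\end{enumerate}
\end{thm*}

\noindent
Part (a) is what one needs to integrate gauge forms. It involves no modification of $\M^G_{X_0}$, even in mixed characteristic. Part (c) was suggested in \cite[Remark~4.19]{Ha}. The extra relations in (c), introduced by Nicaise and Sebag \cite{NS09}, cannot be avoided: over $W(k)$ they follow from \eqref{cv} for all $\alpha$, see Proposition~\ref{sharp}.

We prove (a) more generally for \emph{$G$-regular} formal schemes, those for which the stack $[X_0/G]$ is regular. The main step is Theorem~\ref{factor}: after finitely many equivariant dilatations of its source and target, $h$ becomes an open immersion. The idea of repeatedly blowing up the image of a morphism is classical; for group schemes over $R$ see \cite{WW}.

\medskip
\noindent
In the second part $G$ is finite. If $G$ is not smooth, a smooth equivariant weak N\'eron model need not exist. By adapting N\'eron's smoothening process \cite{BLR,BS}, we show in Theorem~\ref{existence} that a $G$-regular one does. Together with the change of variables formula, this defines $\int_{\X}\lvert\omega\rvert\in\M^G_{X_0}$. Taking for $G$ the group schemes $\mu_d$, we obtain $S(\X,\omega;T)$ over every complete discrete valuation ring. Both of Hartmann's results on this series remain true.

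\begin{thm*}[Theorem \ref{explicit}]
Let $R$ be arbitrary. For every embedded resolution of $\X$, with special fiber $\sum_{i\in I}N_iE_i$, we have in the notation of Section~\ref{computation}
\[
S(\X,\omega;T)=\LL^{-m}\sum_{\emptyset\ne J\subset I}(\LL-1)^{|J|-1}[\widetilde E^o_J]\prod_{i\in J}\frac{\LL^{-w_i}T^{N_i}}{1-\LL^{-w_i}T^{N_i}}\in\M^{\hat\mu}_{X_0}[\![T]\!].
\]
\end{thm*}

\begin{thm*}[Theorem \ref{comparison}]
Let $X$ be a smooth irreducible variety of dimension $m+1$ over a perfect field, with a gauge form $\omega$. Let $f:X\to\A^1$ be dominant, and let $\X$ be the completion of $X$ along $X_0=f^{-1}(0)$. Then
\[
S\big(\X,\tfrac{\omega}{df};T\big)=\LL^{-m}Z(f;\LL T)\in\M^{\hat\mu}_{X_0}[\![T]\!].
\]
\end{thm*}

\noindent
Neither theorem assumes tameness or log smoothness, and the second does not assume that a resolution exists. In characteristic $p$ both are false for the usual non-equivariant integral, see Remark~\ref{wild}. So when $p$ divides $d$, our $\mu_d$-equivariant integral is necessarily a different invariant from the usual one. We do not prove that $S(\X,\omega;T)$ is rational in the absence of a resolution.

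\section{Preliminaries}

\subsection{Complete discrete valuation rings and formal schemes}\label{formal}
Throughout, $R$ is a complete discrete valuation ring with uniformizer $t$, fraction field $K$ and arbitrary residue field $k$. Put $R_n=R/(t^{n+1})$. An \emph{extension of index one} is a discrete valuation ring $R'$, finite over $R$, with uniformizer $t$. If $k$ is perfect, these are the finite unramified extensions.

Formal $R$-schemes $\X$ are flat, separated and topologically of finite type. We write $X_n=\X\times_RR_n$, and $X_\eta$ for the rigid generic fiber. We say that $\X$ has \emph{pure relative dimension $m$} if $X_\eta$ has pure dimension $m$. Then so has $X_0$.

A morphism $h:\Y\to\X$ is a \emph{generic open immersion} if $h_\eta$ is an open immersion. In this case the ideal of the diagonal in $\Y\times_{\X}\Y$ is killed by a power of $t$. Hence $\Omega_{\Y/\X}$ is killed by a power of $t$, and $h$ is injective on points with values in formal schemes without $t$-torsion. We refer to the last property as \emph{uniqueness of lifts}.

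\subsection{Group actions}\label{actions}
Fix a subring $A\subset R$ which is either a complete discrete valuation ring over which $R$ is finite, or a field over which $k$ is finite. Let $G$ be a flat separated group scheme of finite type over $A$, acting on $\Spf R$ over $A$ and preserving the ideal $(t)$. For a finite group acting on $R$ one can take $A=R^G$.

We denote by $(stft/R,G)$ the category of formal $R$-schemes with a $G$-action compatible with the one on $\Spf R$. A \emph{$G$-variety} is a separated $k$-scheme of finite type, possibly non-reduced, with a $G$-action compatible with the one on $\Spec k$. Morphisms are equivariant. If $G$ is finite, we require actions to be \emph{good}, meaning that every orbit lies in an affine open subset. All constructions below preserve this property.

\subsection{Equivariant regularity}
For a $G$-variety $Z$, the quotient $[Z/G]$ is an algebraic stack of finite type over a field, and $Z\to[Z/G]$ is faithfully flat. Its substacks correspond to the $G$-stable subschemes of $Z$.

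\begin{defn}
A $G$-variety $Z$ is \emph{$G$-regular} if $[Z/G]$ is regular. An object $\X$ of $(stft/R,G)$ is \emph{$G$-regular} if $X_0$ is.

A \emph{stratum} of a $G$-variety $S$ is a $G$-stable locally closed subscheme $Z$ such that $[Z/G]$ is regular, connected and non-empty. A \emph{stratification} of $S$ is a finite set of strata whose underlying sets partition $S$.
\end{defn}

\noindent
For finite group schemes over a field, $G$-regularity is studied by Brion \cite{Br}. A regular $G$-variety is $G$-regular, by flat descent of regularity. The converse holds if $G$ is smooth. In general strata are not reduced: the only stratum of $\mu_p$, acting on itself in characteristic $p$, is $\mu_p$.

\begin{lem}\label{lci}
A $G$-regular variety is a local complete intersection over $k$. A morphism between $G$-regular varieties is a local complete intersection morphism.
\end{lem}

\begin{proof}
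Algebraic groups over a field are local complete intersections. So $Z\to[Z/G]$ is a flat local complete intersection morphism, which gives the first claim. A morphism $W\to Z$ is the base change of $[W/G]\to[Z/G]$ along this flat map. A representable morphism of finite type between regular stacks is a local complete intersection morphism, and this property is preserved by flat base change.
\end{proof}

\begin{lem}\label{ideals}
Let $\Ti$ be $G$-regular, with $[T_0/G]$ connected and non-empty. Let $\fa$ be a $G$-stable coherent ideal containing a power of $t$. Then, for some $e\ge0$, we have $\fa=(t^e)$ on a non-empty $G$-stable open subset. If $\fa$ is locally principal, then $\fa=(t^e)$ everywhere.
\end{lem}

\begin{proof}
Let $e$ be maximal with $\fa\subset(t^e)$. The ideal $\fb=t^{-e}\fa$ is $G$-stable, and it cuts out a proper closed substack of the integral stack $[T_0/G]$. By flatness of $T_0\to[T_0/G]$, the zero set of $\fb$ contains no generic point of $T_0$. This proves the first claim. Suppose that $\fb$ is locally principal. As it contains a power of $t$, Krull's principal ideal theorem shows that its zero set is a union of irreducible components of $T_0$. So this set is empty.
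\end{proof}

\begin{lem}\label{strat}
Let $\varphi:B\to S$ be a morphism of $G$-varieties. There are stratifications of $B$ and $S$ such that every stratum $W$ of $B$ maps flatly to a stratum $Z$ of $S$, and the conormal sheaf of $W$ in $\varphi^{-1}(Z)$ is locally free.
\end{lem}

\begin{proof}
A reduced stack of finite type over a field has a dense regular open substack, and a coherent sheaf on it is locally free on a dense open substack. By Noetherian induction, every $G$-variety therefore has a stratification whose strata have locally free conormal sheaves.

Take a stratum $Z$ of $S$ whose underlying set is open, and stratify $\varphi^{-1}(Z)$ in this way. By generic flatness over $[Z/G]$, we can shrink $Z$ so that all these strata are flat over it. Discard those that have become empty, and conclude by Noetherian induction on $S$.
\end{proof}

\section{Dilatations with group actions}

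\subsection{The order of the Jacobian}
The \emph{Jacobian ideal} $\Jac_h$ of $h:\Y\to\X$ is the zeroth Fitting ideal of $\Omega_{\Y/\X}$.

\begin{lem}\label{jac}
Let $h:\Y\to\X$ be a generic open immersion between $G$-regular formal schemes of pure relative dimension $m$.
\begin{enumerate}
\item Locally, $\Y$ is cut out by $n$ equations in an affine space of some dimension $n$ over $\X$. There is a locally constant $G$-invariant function $e_h=\ord(\Jac_h):Y_0\to\Z_{\ge0}$ with $\Jac_h=(t^{e_h})$.
\item For two composable morphisms of this kind, $e_{h\circ g}=e_h\circ g+e_g$.
\item If $h_0:Y_0\to X_0$ is quasi-finite at $y$, then $e_h(y)=0$.
\item If $e_h=0$ everywhere, then $h$ is an open immersion.
\end{enumerate}
\end{lem}

\begin{proof}
Embed $\Y$ locally in the formal affine $n$-space over $\X$, with coordinates $y_j$. By Lemma~\ref{lci}, the ideal of $Y_0$ is locally generated by a regular sequence. It has length $n$, because $X_0$ and $Y_0$ have pure dimension $m$. As $\Y$ is flat, lifts $f_1,\dots,f_n$ to the ideal of $\Y$ generate that ideal. So $\Jac_h$ is locally generated by $\det(\partial f_i/\partial y_j)$. It is $G$-stable and contains a power of $t$, and Lemma~\ref{ideals} gives (1). Composing two such presentations gives a block triangular Jacobian matrix, whence (2).

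Let $V_\infty\subset\Y$ be the open set where $h_0$ is quasi-finite. There the $f_i$ form a regular sequence on the fibers of the affine space, so $V_\infty\to\X$ is flat. Then $V_\infty\times_{\X}V_\infty$ has no $t$-torsion, and its two projections agree by uniqueness of lifts. Modulo each power of $t$, the map $V_\infty\to\X$ is thus a flat monomorphism of finite type, that is, an open immersion. This proves (3). If $e_h=0$, then $h_0$ is unramified, so $V_\infty=\Y$. This proves (4).
\end{proof}

\subsection{Stratified dilatations}
Take $\X\in(stft/R,G)$ and a stratum $Z$ of $X_0$. Let $\mathcal I_Z$ be the ideal of $Z$ on a $G$-stable open part of $\X$ in which $Z$ is closed. Put
\[
N_Z=\mathcal I_Z/\mathcal I_Z^2,\qquad \ell_Z=(t)\otimes_R\OO_Z.
\]
The \emph{dilatation} $\X^Z$ is the open part of the formal blow-up of $\mathcal I_Z$ where $t$ generates the pullback of $\mathcal I_Z$, see \cite[Section 3.2]{BLR}. A morphism $\Ti\to\X$ lifts to $\X^Z$ if and only if $T_0\to X_0$ factors through $Z$. Blow-ups commute with flat base change, so $G$ acts on $\X^Z$. Lifts of equivariant morphisms are equivariant, by uniqueness.

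The \emph{stratified dilatation} attached to a stratification of $X_0$ is $\coprod_Z\X^Z\to\X$. It is a generic open immersion, since the $X^Z_\eta$ are disjoint quasi-compact open subspaces of $X_\eta$. A \emph{tower} is a finite composition of stratified dilatations.

A \emph{$G$-affine bundle} is a torsor under a $G$-equivariant vector bundle, with a $G$-action for which the projection and the translation map are equivariant. These are the affine bundles with affine $G$-action of \cite{Ha}.

\begin{lem}\label{dil}
Let $\X$ be $G$-regular of pure relative dimension $m$, and let $Z$ be a stratum of $X_0$. Then $Z$ has pure dimension, say $m-c$, and $\ell_Z$ is a subbundle of the vector bundle $N_Z$. The special fiber $X_0^Z$ is the scheme of linear retractions $N_Z\to\ell_Z$, which is a $G$-affine bundle of rank $c$ over $Z$. In particular $\X^Z$ is $G$-regular. The order of the Jacobian of $\X^Z\to\X$ is $c$.
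\end{lem}

\begin{proof}
By Lemma~\ref{lci}, $\mathcal I_Z$ is locally generated by a regular sequence $t,f_1,\dots,f_c$. The number $c$ is constant because $[Z/G]$ is connected. Hence $\X^Z$ is locally given by the equations $ty_i=f_i$ in new variables $y_1,\dots,y_c$. The Jacobian determinant is $t^c$. The special fiber is $Z\times\A^c$, and the point $(y_i)$ corresponds to the retraction $f_i\mapsto y_it$. This retraction is $f\mapsto(f/t)\cdot t$, so the identification is intrinsic and equivariant. The retractions form a torsor under $\Hom(N_Z/\ell_Z,\ell_Z)$.
\end{proof}

\noindent
For non-smooth $G$, the following condition replaces bijectivity on unramified points. We compare the two conditions in Theorem~\ref{main}.

\begin{defn}
A generic open immersion $h:\Y\to\X$ in $(stft/R,G)$ is a \emph{N\'eron morphism} if every morphism $\Ti\to\X$ with $\Ti$ non-empty and $G$-regular lifts to $\Y$ on some non-empty $G$-stable open part of $\Ti$.
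\end{defn}

\begin{lem}\label{tower}
Compositions of N\'eron morphisms are N\'eron morphisms. Every tower is a N\'eron morphism.
\end{lem}

\begin{proof}
The first claim is clear. Take a stratification of $X_0$ and a morphism $\Ti\to\X$ as in the definition. A generic point of $[T_0/G]$ maps into some $[Z/G]$. The inverse image of $[Z/G]$ is a locally closed substack of a reduced stack containing a generic point. So it contains a non-empty open substack, on which the morphism lifts to $\X^Z$.
\end{proof}

\subsection{The structure of equivariant morphisms}

\begin{thm}\label{factor}
Let $h:\Y\to\X$ be a generic open immersion between $G$-regular formal schemes of pure relative dimension $m$. There are towers $\pi_Y:\Y'\to\Y$ and $\pi_X:\X'\to\X$, and an equivariant open immersion $j:\Y'\to\X'$, such that $h\circ\pi_Y=\pi_X\circ j$.
\end{thm}

\begin{proof}
We argue by induction on $E=\max e_h$. The case $E=0$ is Lemma~\ref{jac}(4). For $E>0$ we lower $E$ by two stratified dilatations on each side.

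\medskip\noindent
\textit{The effect of one dilatation.}
Suppose that $Y_0$ and $X_0$ are stratified so that every stratum $W$ of $Y_0$ maps flatly to a stratum $Z$ of $X_0$. Then $h$ lifts to morphisms $\Y^W\to\X^Z$. Together they form a generic open immersion $h^1:\Y^1\to\X^1$ between the stratified dilatations, which are $G$-regular. By Lemma~\ref{jac}(2) and Lemma~\ref{dil},
\begin{equation}\label{drop}
e_{h^1}=e_h-(\dim W-\dim Z)\le e_h\quad\text{on }Y_0^W.
\end{equation}

\medskip\noindent
\textit{The first dilatation.}
Choose the stratifications by applying Lemma~\ref{strat} to $h_0$. Call $W$ \emph{critical} if $e_h=E$ on $W$ and $\dim W=\dim Z$. By \eqref{drop}, we have $e_{h^1}<E$ over the other strata.

Let $W$ be critical. The conormal sheaf $C$ of $W$ in $h_0^{-1}(Z)$ is locally free of some rank $r$, and there is an exact sequence
\[
h_0^*N_Z\to N_W\to C\to0.
\]
We claim that $r>0$. Otherwise $W$ is open in $h_0^{-1}(Z)$, by Nakayama's lemma. As $W\to Z$ is flat of relative dimension zero, $h_0$ is then quasi-finite along $W$. This contradicts Lemma~\ref{jac}(3), since $E>0$.

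Hence the image $N'$ of $h_0^*N_Z$ is a subbundle of $N_W$ of corank $r>0$, and it contains $\ell_W$. Let $B_W$ be the scheme of retractions $N'\to\ell_W$. The map $Y_0^W\to X_0^Z$ composes a retraction with $h_0^*N_Z\to N_W$. So it factors as
\[
Y_0^W\to B_W\to X_0^Z,
\]
where the first map is a $G$-affine bundle of rank $r$.

\medskip\noindent
\textit{The second dilatation.}
For non-critical $W$ put $B_W=Y_0^W$, and let $B=\coprod_WB_W$. Apply Lemma~\ref{strat} to $B\to X^1_0$. The map $Y^1_0\to B$ is a $G$-affine bundle over each $B_W$, so the inverse images of the strata of $B$ stratify $Y^1_0$. Each of them is flat over a stratum of $X_0^1$. Those lying over a critical $W$ have positive relative dimension. Now apply \eqref{drop} to $h^1$ and these stratifications. The Jacobian of the resulting morphism has order less than $E$ everywhere.
\end{proof}

\section{Equivariant motivic integration}

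\subsection{The equivariant Grothendieck ring and integrals}
Let $S$ be a $G$-variety. As in \cite[Definition 4.1]{Ha}, the ring $K_0^G(\Var_S)$ is generated by the classes of $G$-varieties over $S$. The relations are $[V]=[V']+[V\setminus V']$ for a $G$-stable closed subscheme $V'\subset V$, and $[V]=[B]\LL^r$ for a $G$-affine bundle $V\to B$ of rank $r$. Here $\LL=[\A^1_S]$. Put $\M^G_S=K_0^G(\Var_S)[\LL^{-1}]$. By cutting it into strata, one attaches a class to every $G$-invariant constructible subset of a $G$-variety over $S$. Pushforward maps such as $\M^G_{Y_0}\to\M^G_{X_0}$ are left implicit.

We will use the following positivity property:
\begin{equation}\label{positive}
\sum_i[V_i]\LL^{a_i}=0\text{ in }\M_k\quad\Longrightarrow\quad\text{all }V_i\text{ are empty}.
\end{equation}
It holds because the Euler--Poincar\'e polynomial is a ring morphism $\M_k\to\Z[u^{\pm1}]$ sending $\LL$ to $u^2$, and sending a non-empty variety to a polynomial with positive leading coefficient \cite[Chapter 2, Section 3.5]{CNS}.

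\begin{defn}\label{integral}
A function $\alpha:S\to\Z\cup\{\infty\}$ is \emph{$G$-constructible} if it has finite image and $G$-invariant constructible fibers. If $\X$ is $G$-regular of pure relative dimension $m$ and $\alpha$ is $G$-constructible on $X_0$, we put
\[
\int_{\X}\LL^{-\alpha}d\mu^G=\LL^{-m}\sum_{i\in\Z}[\alpha^{-1}(i)]\LL^{-i}\in\M^G_{X_0}.
\]
\end{defn}

\subsection{The equivariant change of variables formula}

\begin{thm}\label{main}
Let $h:\Y\to\X$ be a generic open immersion between $G$-regular formal schemes of pure relative dimension $m$. The following are equivalent:
\begin{enumerate}
\item[(i)] $h$ is a N\'eron morphism;
\item[(ii)] Formula \eqref{cv} holds in $\M^G_{X_0}$ for every $G$-constructible $\alpha$ on $X_0$;
\item[(iii)] Formula \eqref{cv} holds for $\alpha=0$ in $\M_k$, after forgetting the action.
\end{enumerate}
If $X_0$ and $Y_0$ are regular, for instance if $\X$ and $\Y$ are smooth, then they are also equivalent to:
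\begin{enumerate}
\item[(iv)] $\Y(R')\to\X(R')$ is bijective for every extension $R'$ of index one.
\end{enumerate}
\end{thm}

\begin{proof}
Formula \eqref{cv} holds for a stratified dilatation. Indeed, by Lemma~\ref{dil}, over a stratum of codimension $c$ the class of each fiber of $\alpha$ is multiplied by $\LL^c$, while the Jacobian contributes $\LL^{-c}$. By Lemma~\ref{jac}(2), the formula holds for towers.

Take $\pi_X,\pi_Y,j$ as in Theorem~\ref{factor}. Put $D=X'_0\setminus j(Y_0')$ and $\beta=\alpha\circ\pi_X+e_{\pi_X}$. Then $\beta\circ j=(\alpha\circ h+e_h)\circ\pi_Y+e_{\pi_Y}$. The formula for the two towers gives
\[
\int_{\X}\LL^{-\alpha}d\mu^G-\int_{\Y}\LL^{-(\alpha\circ h+e_h)}d\mu^G=\LL^{-m}\sum_{i\in\Z}[D\cap\beta^{-1}(i)]\LL^{-i}.
\]
By \eqref{positive}, both (ii) and (iii) are therefore equivalent to $D=\emptyset$.

If $D=\emptyset$, then $j$ is an isomorphism. So $h\circ\pi_Y$ is a N\'eron morphism by Lemma~\ref{tower}, and hence so is $h$. Conversely, assume (i), and suppose that $D$ contains a stratum $Z$. Let $\Ti$ be the dilatation of $\X'$ along $Z$. It is non-empty and $G$-regular, so $\Ti\to\X$ lifts to $\Y'$ on a non-empty open part. By uniqueness of lifts along $\pi_X$, this part maps into $j(\Y')$. That is impossible, because $T_0$ maps into $D$. Thus (i) is equivalent to $D=\emptyset$.

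Now let $X_0$ and $Y_0$ be regular. Conditions (iii) and (iv) do not involve $G$, so to compare them we may take $G$ trivial. Then (i) implies (iv), by taking $\Ti=\Spf R'$. Assume (iv), and suppose that $D$ has a closed point $x$. Divide $\widehat\OO_{\X',x}$ by lifts of a regular system of parameters of $\OO_{X_0',x}$. The quotient is an extension $R'$ of index one, so we obtain an $R'$-point of $\X'$ through $x$. Its image in $\X$ lifts to $\Y$ by (iv), and then to $\Y'$ by Lemma~\ref{tower}. Uniqueness of lifts gives $x\notin D$, a contradiction.
\end{proof}

\begin{rem}
If $k$ is imperfect, it does not suffice to ask (iv) for \'etale extensions $R'$. A counterexample is the complement, in the formal affine line, of a closed point with inseparable residue field.
\end{rem}

\subsection{Functions on the Greenberg scheme}
In this subsection we consider two cases.
\begin{enumerate}
\item[(I)] $R=k[\![t]\!]$ and $A=k$.
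\item[(II)] $R$ has mixed characteristic, $k$ is perfect, and $G$ is a finite group acting trivially on $k$.
\end{enumerate}
Let $\X\in(stft/R,G)$ be smooth of pure relative dimension $m$. Its Greenberg schemes $\Gr_n(\X)$ are smooth over $k$, and $G$ acts on them by $\psi\mapsto g\circ\psi\circ g^{-1}$.

In case (I), we have $\Gr_n(\X)(B)=X_n(R_n\otimes_kB)$ for a $k$-algebra $B$. For $n'\le n\le2n'+1$, the lifts to $\Gr_n(\X)(B)$ of a point $\psi\in\Gr_{n'}(\X)(B)$ form a torsor under
\[
\Hom(\psi^*\Omega_{\X/R},\,t^{n'+1}R_n\otimes_kB).
\]
This makes $\Gr_n(\X)\to\Gr_{n'}(\X)$ a $G$-affine bundle of rank $(n-n')m$, functorially in $\X$. In case (II), the last statement holds for $n'=n-1$, by \cite[Proposition 3.12]{Ha} and its proof. The translation bundle is then the pullback of a Frobenius twist of the tangent bundle of $X_0$, tensored with a one-dimensional vector space.

A function $\alpha$ on $\Gr(\X)=\varprojlim\Gr_n(\X)$ is \emph{naively $G$-integrable} if it comes from a $G$-constructible function $\alpha_n$ on some $\Gr_n(\X)$. Its integral is
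\[
\int_{\X}\LL^{-\alpha}d\mu^G=\LL^{-(n+1)m}\sum_{i\in\Z}[\alpha_n^{-1}(i)]\LL^{-i}.
\]
This does not depend on $n$, and it extends Definition~\ref{integral}. It is the integral of \cite{Ha}, except that we allow the value $\infty$. Let $\M^{G,\mathrm{uh}}_S$ be the quotient of $\M^G_S$ by the relations $[V']=[V]$, for all morphisms $V'\to V$ of $G$-varieties over $S$ that are bijective on geometric points.

\begin{lem}\label{grdil}
Let $Z$ be a stratum of $X_0$ of codimension $c$ which is smooth over $k$, and let $n\ge1$. There is an equivariant factorization
\[
\Gr_n(\X^Z)\to Q\to\Gr_n(\X)\times_{X_0}Z
\]
whose first map is a $G$-affine bundle of rank $c$. The second map is an isomorphism in case \textup{(I)}, and bijective on geometric points in case \textup{(II)}.
\end{lem}

\begin{proof}
Consider the morphism
\[
\Gr_n(\X^Z)\to\Gr_n(\X)\times_{\Gr_{n-1}(\X)}\Gr_{n-1}(\X^Z)
\]
of $G$-affine bundles over $\Gr_{n-1}(\X^Z)$. Its linear part comes from the differential of $X_0^Z\to X_0$, which has constant rank $m-c$. So its image $Q$ is a $G$-affine subbundle, and the map onto $Q$ is a $G$-affine bundle of rank $c$.

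Choose \'etale coordinates $x_1,\dots,x_m$ on $\X$ such that $Z$ is given by $t=x_1=\dots=x_c=0$. Put $x_i=ty_i$ for $i\le c$. Knowing $x_i$ modulo $t^{n+1}$ is the same as knowing $y_i$ modulo $t^n$. This holds for points with values in any $k$-algebra in case (I), and in any algebraically closed field in case (II). For such points, the image in $\Gr_n(\X)$ thus determines the image in $\Gr_{n-1}(\X^Z)$, and every point of $\Gr_n(\X)\times_{X_0}Z$ is attained. This proves the last claim.
\end{proof}

\begin{thm}\label{greenberg}
Let $h:\Y\to\X$ be a generic open immersion between smooth objects of $(stft/R,G)$ of pure relative dimension $m$, satisfying condition \textup{(iv)} of Theorem~\ref{main}. Then \eqref{cv} holds for every naively $G$-integrable $\alpha$ on $\Gr(\X)$, in $\M^G_{X_0}$ in case \textup{(I)}, and in $\M^{G,\mathrm{uh}}_{X_0}$ in case \textup{(II)}.
\end{thm}

\begin{proof}
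In case (II) all strata are smooth. Lemma~\ref{grdil} gives the formula for stratified dilatations, and hence for towers. By the proof of Theorem~\ref{main}, the map $j$ of Theorem~\ref{factor} is an isomorphism. The formula for $h$ follows.

In case (I) strata need not be smooth, and we refine the argument of \cite[Lemma 3.4]{DL99} instead. Put $E=\max e_h$. Take $n\ge2E$ such that $\alpha$ comes from $\Gr_n(\X)$, and put $n'=n-E$. Consider the morphism
\[
\Phi:\Gr_n(\Y)\to\Gr_n(\X)\times_{\Gr_{n'}(\X)}\Gr_{n'}(\Y)
\]
of $G$-affine bundles over the smooth scheme $\Gr_{n'}(\Y)$. Let $F$ be an algebraically closed field over $k$, let $y\in\Y(F[\![t]\!])$, and let $e=e_h(y)$. The Jacobian matrix $M$ of $h$ at $y$ has elementary divisors $t^{a_i}$ with $\sum a_i=e\le E$. The linear part of $\Phi$ at the truncation of $y$ is $M$ modulo $t^E$, so its kernel has dimension $e$. As $e_h$ is locally constant, the image $Q$ of $\Phi$ is a $G$-affine subbundle, and $\Gr_n(\Y)\to Q$ is a $G$-affine bundle of rank $e_h$.

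We claim that $Q\to\Gr_n(\X)$ is a surjective monomorphism. Every closed point of $\Gr_n(\X)$ comes from a $k'[\![t]\!]$-point with $k'/k$ finite, so (iv) gives surjectivity. Suppose that $h(y)\equiv h(y')$ modulo $t^{n+1}$. Since $n\ge2e$, Hensel's lemma gives a point $y''\equiv y$ modulo $t^{n+1-e}$ with $h(y'')=h(y')$. By uniqueness of lifts, $y''=y'$. So $y$ and $y'$ have the same image in $Q$, and $Q\to\Gr_n(\X)$ is injective on geometric points. Finally, the tangent map of $\Gr_n(h)$ is $M$ modulo $t^{n+1}$. Its kernel has dimension $e$, so it is the tangent space to the fiber of $\Gr_n(\Y)\to Q$. Hence $Q\to\Gr_n(\X)$ is unramified, and the claim follows.

By generic flatness, $\Gr_n(\X)$ has a stratification over whose strata this surjective monomorphism is flat, and therefore an isomorphism. So every fiber of $\alpha_n$ has the same class as its inverse image in $Q$. Together with the bundle $\Gr_n(\Y)\to Q$, this gives \eqref{cv}.
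\end{proof}

\begin{prop}\label{sharp}
Let $k$ be perfect of characteristic $p$, let $R=W(k)$, and let $G$ be trivial. If \eqref{cv} holds in a quotient of $\M_k$ for all $h$ and $\alpha$ as in Theorem~\ref{greenberg}, then this quotient factors through $\M_k^{\mathrm{uh}}$.
\end{prop}

\begin{proof}
Let $Z$ be a smooth affine $k$-variety of pure dimension $m-1$, let $g\in\OO(Z)$, and let $Z'=\{y^p=g\}\subset Z\times\A^1$. A finite purely inseparable field extension is a succession of extensions of degree $p$. By Noetherian induction, the elements $[Z']-[Z]$ therefore generate the kernel of $\M_k\to\M_k^{\mathrm{uh}}$.

Let $\X$ be the product of a smooth formal lift of $Z$ with the formal affine line. Let $x_0,x_1$ be the first two Witt components of the coordinate $x$ on that line. Put $\alpha=0$ on $\{x_0=0,\ x_1=g\}$, and $\alpha=\infty$ elsewhere. Let $h$ be the stratified dilatation for $\{x_0=0\}$ and its complement. The left side of \eqref{cv} is $[Z]\LL^{m-1}\LL^{-2m}$. If $x=py$, then $x_1=y_0^p$. So the right side is $[Z']\LL^{-m}\LL^{-1}$. Hence \eqref{cv} forces $[Z]=[Z']$.
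\end{proof}

\section{Group scheme actions on weak N\'eron models}\label{wnm}

\noindent
In this section $A$ is a discrete valuation ring and $G$ is finite over $A$.

\begin{defn}
A \emph{$G$-regular weak N\'eron model} of $\X\in(stft/R,G)$ is a N\'eron morphism $\Ui\to\X$ with $\Ui$ $G$-regular.
\end{defn}

\begin{ex}
Let $k$ have characteristic $p$. Let $\mu_p$ act trivially on $R=k[\![t]\!]$, and by multiplication on the formal torus $\widehat{\mathbb G}_{\mathrm m}$. Let $\X$ be the dilatation along the stratum $\mu_{p,k}$. Then $\X$ is $\mu_p$-regular, and $X_\eta$ is smooth with a rational point. A $\mu_p$-variety mapping to $\mu_{p,k}$ is the product of $\mu_{p,k}$ with a fiber, so it is empty or non-reduced. Thus $\X$ has no smooth equivariant weak N\'eron model.
\end{ex}

\noindent
Fix a closed embedding of $G$ into $H=\mathrm{GL}_{N,A}$. As in \cite{Br}, consider the quotient
\[
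\X^\#=(\X\times_AH)/G
\]
by the diagonal action. This action is free and good. So $\X^\#$ is a flat formal $A$-scheme topologically of finite type, and $\X\times_AH\to\X^\#$ is a $G$-torsor. The subscheme $X_0^\#=(X_0\times_AH)/G$ is an effective Cartier divisor on $\X^\#$. It is an $H$-torsor over $[X_0/G]$, so $\X$ is $G$-regular if and only if $X_0^\#$ is regular.

We call $\X$ \emph{generically $G$-regular} if $X^\#_\eta$ is regular. This does not depend on the embedding, as one sees by comparing two embeddings with their product. By flat descent it holds whenever $X_\eta$ is regular. It passes from $\X$ to the source of a generic open immersion $\Y\to\X$, because $Y_\eta^\#\to X_\eta^\#$ is then \'etale.

\begin{thm}\label{existence}
Let $\X$ be generically $G$-regular of pure relative dimension. There is a tower $\Ui\to\X$ with $\Ui$ $G$-regular. In particular, $\X$ has a $G$-regular weak N\'eron model.
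\end{thm}

\noindent
We use a variant of N\'eron's measure for the defect of smoothness \cite[Section~3.3]{BLR}, formed with absolute derivations. Let $O$ be a complete Noetherian local ring, and let $\tau$ be a non-zero-divisor in its maximal ideal. We say that $O$ has \emph{defect at most $\delta$} if $O=P/I$, where
\begin{itemize}
\item $P$ is a regular local ring, and all minimal primes of $I$ have the same height $c$;
\item $\tau^\delta$ lies in the ideal $\fj\subset O$ generated by the determinants $\det(D_if_j)_{1\le i,j\le c}$, for all $f_j\in I$ and all derivations $D_i:P\to P$.
\end{itemize}

\begin{lem}\label{defect}
Let $\fa\subsetneq O$ be an ideal containing $\tau$, such that $O/\fa$ is regular and $\fa/\fa^2$ is free over $O/\fa$. Let $O_1$ be the completed local ring of $O[\fa/\tau]$ at a prime above the maximal ideal of $O$.
\begin{enumerate}
\item If $O$ is regular, then so is $O_1/\tau$.
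\item If $O$ is not regular and has defect at most $\delta$, then $\delta\ge1$, and $O_1$ has defect at most $\delta-1$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (1), the spectrum of $O[\fa/\tau]/\tau$ is open in the exceptional divisor of the blow-up of a regular scheme along a regular center. So it is regular.

For (2), let $\fb\subset P$ be the inverse image of $\fa$, and lift $\tau$ to $\fb$. The map $\fb/\fb^2\to\fa/\fa^2$ is a surjection of free $P/\fb$-modules, so its kernel $(I+\fb^2)/\fb^2$ is a direct summand. Hence $I$ is generated by $I\cap\fb^2$ and by elements $g_1,\dots,g_r$ that belong to a regular system of parameters of $P$. The ideal $(g_1,\dots,g_r)\subset I$ is prime of height $r$. If $r\ge c$, it would equal $I$, and $O$ would be regular. So $r<c$.

The ring $P[\fb/\tau]$ is regular, being a chart of the blow-up of $\fb$. It maps onto $O[\fa/\tau]$, and the kernel is the $\tau$-saturation of $IP[\fb/\tau]$. The minimal primes of this kernel correspond to those of $IP[1/\tau]$, so they have height $c$. Localizing and completing, we get $O_1=P_1/I_1$, where $P_1$ is regular and the minimal primes of $I_1$ have height $c$. Let $\fj_1\subset O_1$ be the corresponding ideal of determinants.

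For a derivation $D$ of $P$ and $b\in\fb$, we have $\tau D(b/\tau)=Db-(b/\tau)D\tau$. So $\tau D$ extends to a derivation of $P[\fb/\tau]$, and then of $P_1$. If $f\in I\cap\fb^\epsilon$ with $\epsilon\in\{1,2\}$, then $f/\tau^\epsilon\in I_1$, and
\[
Df=\tau^{\epsilon-1}\cdot(\tau D)(f/\tau^\epsilon)\quad\text{in }O_1.
\]
Modulo $I$, the determinant $\det(D_if_j)$ is $P$-multilinear and alternating in the $f_j$. As $r<c$, the ideal $\fj$ is generated by determinants in which some $f_j$ lies in $\fb^2$. Therefore $\tau^\delta\in\fj O_1\subset\tau\fj_1$. In $O_1$ the element $\tau$ is neither a unit nor a zero divisor. So $\delta\ge1$ and $\tau^{\delta-1}\in\fj_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Put $\X^0=\X$. As in the proof of Lemma~\ref{strat}, choose a stratification of $X^n_0$ such that all the sheaves $N_Z$ are locally free. Let $\X^{n+1}$ be the stratified dilatation. Each stratum $Z$ gives a regular subscheme $Z^\#$ of $(\X^n)^\#$ with locally free conormal sheaf. By flat base change, $(\X^{n+1})^\#$ is the disjoint union of the dilatations along the $Z^\#$, taken with respect to the divisor $(X_0^n)^\#$. So Lemma~\ref{defect} applies to the completed local rings of $(\X^n)^\#$ and $(\X^{n+1})^\#$, with $\tau$ a local equation of $X_0^\#$.

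Let $\Sigma_n$ be the closed set where $(X_0^n)^\#$ is not regular. We must show that some $\Sigma_n$ is empty. By Lemma~\ref{defect}(1), $\Sigma_{n+1}$ maps into $\Sigma_n$. These sets are compact and Hausdorff in the constructible topology. So if none is empty, there is a compatible sequence of points $x_n\in\Sigma_n$. Let $O_n$ be the completed local ring of $(\X^n)^\#$ at $x_n$. By Lemma~\ref{defect}(1), no $O_n$ is regular. By Lemma~\ref{defect}(2), we get a contradiction once we know that $O_0$ has finite defect.

Write a neighborhood of $x_0$ as $\Spf B$, with $B$ a quotient of $A\{z_1,\dots,z_l\}$. Let $P$ be the completed local ring of $A\{z_1,\dots,z_l\}$ at $x_0$, and write $O_0=P/I$. Since $B$ is flat with equidimensional generic fiber, the minimal primes of $I$ have the same height $c$.

If $K$ has characteristic zero, then $X^\#_\eta$ is smooth. The derivations $\partial/\partial z_i$ then show that $\fj$ contains a power of $\tau$.

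If $K$ has positive characteristic, then $B$ is excellent by \cite{Va}, so $O_0[1/\tau]$ is regular. Moreover $P$ is a power series ring over a field. Nagata's Jacobian criterion \cite[Theorem 30.10]{Ma} states that for every prime $\mathfrak q$ of such a ring, the matrix $(Df)$, with $f\in\mathfrak q$ and $D$ a derivation of $P$, has rank $\operatorname{ht}\mathfrak q$ modulo $\mathfrak q$. In other words, derivations span the dual of $\mathfrak qP_{\mathfrak q}/\mathfrak q^2P_{\mathfrak q}$. If $\mathfrak q\supset I$ and $\tau\notin\mathfrak q$, then the image of $I$ spans a subspace of dimension $c$, by regularity. So $\fj\not\subset\mathfrak q/I$. Again $\fj$ contains a power of $\tau$.
\end{proof}

\begin{cor}\label{dominate}
Let $\X$ be as in Theorem~\ref{existence}, and let $\Ui^1$, $\Ui^2$ be $G$-regular weak N\'eron models of $\X$. There is a $G$-regular $V_\infty$ with N\'eron morphisms $V_\infty\to\Ui^i$ over $\X$.
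\end{cor}

\begin{proof}
Divide the structure sheaf of $\Ui^1\times_{\X}\Ui^2$ by its $t$-torsion. The two projections of the resulting formal scheme are N\'eron morphisms, directly from the definition. Apply Theorem~\ref{existence} to it.
\end{proof}

\begin{rem}\label{agree}
Let $G$ be constant, $k$ perfect and $X_\eta$ smooth. Then an equivariant N\'eron smoothening $\Ui\to\X$ in the sense of \cite{Ha} is a $G$-regular weak N\'eron model. Indeed, apply the construction in the last proof to $\Ui$ and to a tower $\Ui^2$ from Theorem~\ref{existence}. As $G$ is smooth, strata are reduced, so towers are bijective on points with values in extensions of index one. Hence $V_\infty\to\Ui^2$ is bijective on such points, and it is a N\'eron morphism by Theorem~\ref{main}. So $V_\infty\to\X$ is a N\'eron morphism, and it factors through $\Ui$.
\end{rem}

\section{The equivariant volume Poincar\'e series}

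\subsection{The equivariant integral of a gauge form}
We keep the assumptions of Section~\ref{wnm}. Let $\X$ be generically $G$-regular of pure relative dimension $m$.

A formal scheme $\Ui$ which is a local complete intersection over $R$ has an invertible canonical sheaf $\omega_{\Ui/R}$. It is compatible with base change and composition, and it satisfies the adjunction formula, see \cite[Section 6.4]{Liu}. By Lemma~\ref{lci} this applies to $G$-regular $\Ui$. For $h:V_\infty\to\Ui$ as in Lemma~\ref{jac}, the presentation in that lemma gives
\begin{equation}\label{canonical}
h^*\omega_{\Ui/R}=t^{e_h}\,\omega_{V_\infty/R}.
\end{equation}
By the argument of Lemma~\ref{lci}, $X_\eta$ is a local complete intersection too. A \emph{gauge form} $\omega$ is a generator of its canonical sheaf, which is $\Omega^m_{X_\eta/K}$ when $X_\eta$ is smooth.

We call $\omega$ \emph{$G$-closed} if the subsheaf $\OO_{\Ui}\omega\subset\omega_{\Ui/R}[1/t]$ is $G$-stable for every $G$-regular weak N\'eron model $\Ui$. This holds in particular if $\omega$ is $G$-invariant. By Lemma~\ref{ideals} we then have
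\[
\OO_{\Ui}\omega=t^{\ord(\omega)}\omega_{\Ui/R}
\]
for a locally constant $G$-invariant function $\ord(\omega):U_0\to\Z$.

\begin{thmdef}\label{gauge}
Let $\omega$ be a $G$-closed gauge form on $X_\eta$. The element
\[
\int_{\X}\lvert\omega\rvert:=\int_{\Ui}\LL^{-\ord(\omega)}d\mu^G\in\M^G_{X_0}
\]
does not depend on the $G$-regular weak N\'eron model $\Ui$. For every N\'eron morphism $h:\Y\to\X$ we have $\int_{\X}\lvert\omega\rvert=\int_{\Y}\lvert h^*\omega\rvert$.
\end{thmdef}

\begin{proof}
A model exists by Theorem~\ref{existence}. By Corollary~\ref{dominate}, it suffices to compare two models related by a N\'eron morphism $g:V_\infty\to\Ui$. By \eqref{canonical}, the order of $\omega$ on $V_0$ is $\ord(\omega)\circ g+e_g$. So the two integrals agree by Theorem~\ref{main}. The last claim holds because a $G$-regular weak N\'eron model of $\Y$ is also one of $\X$.
\end{proof}

\noindent
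By Remark~\ref{agree}, this extends the integral of \cite{Ha}. The same proof with $\alpha=0$ shows that the equivariant Serre invariant $[U_0]\in K_0^G(\Var_{X_0})/(\LL-1)$ is well defined.

\subsection{Equivariant Poincar\'e series}
Let $R$ be any complete discrete valuation ring, with a fixed uniformizer $t$. Let $\X$ be a formal $R$-scheme of pure relative dimension $m$ with regular generic fiber, and let $\omega$ be a gauge form on $X_\eta$.

For $d>0$ put $R(d)=R[s]/(s^d-t)$ and $\X(d)=\X\times_RR(d)$. The $R$-group scheme $\mu_d$ acts on both, on points by $s\mapsto\xi^{-1}s$. This sign induces the usual action on jets. We apply the preceding sections to $(R,R(d),\mu_d)$ in place of $(A,R,G)$.

Take $H=\Gm$, with coordinate $z$, and put $\sigma=sz$ and $\rho=z^d$. Then $\X(d)^\#$ is given over $\X$ by the equation $\sigma^d=t\rho$, with $\rho$ invertible. Its generic fiber is open in the product of $X_\eta$ with the disc with coordinate $\sigma$. So $\X(d)$ is generically $\mu_d$-regular. The pullback $\omega(d)$ of $\omega$ is an invariant gauge form. The special fiber of $\X(d)$ is $X_0$, with the trivial action. Let $\M^{\hat\mu}_{X_0}$ be the direct limit of the rings $\M^{\mu_d}_{X_0}$ with respect to the power maps $\mu_{nd}\to\mu_d$.

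\begin{defn}
The \emph{equivariant volume Poincar\'e series} of $(\X,\omega)$ is
\[
S(\X,\omega;T)=\sum_{d>0}\Big(\int_{\X(d)}\lvert\omega(d)\rvert\Big)T^d\in\M^{\hat\mu}_{X_0}[\![T]\!].
\]
\end{defn}

\subsection{Computation on an embedded resolution}\label{computation}
An \emph{embedded resolution} is a morphism $\X'\to\X$ which is an isomorphism on generic fibers, such that $\X'$ is regular and $X_0'=\sum_{i\in I}N_iE_i$ is a simple normal crossing divisor. Let $a_i$ be the order along $E_i$ of $\omega$, viewed as a meromorphic section of $\omega_{\X'/R}$. Put
\[
w_i=a_i+1-N_i.
\]
For $\emptyset\neq J\subset I$, let $E_J^o=\bigcap_{i\in J}E_i\setminus\bigcup_{i\notin J}E_i$ and $m_J=\gcd\{N_i\mid i\in J\}$. Near a point of $E_J^o$ write $t=u\prod_{i\in J}x_i^{N_i}$, where $u$ is a unit and $x_i$ is an equation of $E_i$. The subschemes $\{uz^{m_J}=1\}$ glue to a $\mu_{m_J}$-torsor $\widetilde E^o_J\to E_J^o$ inside the line bundle $\OO(\sum_{i\in J}(N_i/m_J)E_i)|_{E_J^o}$. The group acts by multiplication on the fiber coordinate $z$. This torsor need not be \'etale or reduced.

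\begin{thm}\label{explicit}
For every embedded resolution and every $d>0$,
\[
\int_{\X(d)}\lvert\omega(d)\rvert=\LL^{-m}\sum_{\emptyset\ne J\subset I}(\LL-1)^{|J|-1}[\widetilde E_J^o]\sum_{\substack{\nu\in\Z_{>0}^J\\ \sum\nu_iN_i=d}}\LL^{-\sum\nu_iw_i}\in\M^{\hat\mu}_{X_0}.
\]
Consequently
\[
S(\X,\omega;T)=\LL^{-m}\sum_{\emptyset\ne J\subset I}(\LL-1)^{|J|-1}[\widetilde E^o_J]\prod_{i\in J}\frac{\LL^{-w_i}T^{N_i}}{1-\LL^{-w_i}T^{N_i}}.
\]
\end{thm}

\begin{proof}
\textit{Reduction to $\X'=\X$.}
By Raynaud's theorem \cite[Theorem 4.1]{BL}, the formal blow-up of $\X$ in some ideal $\fa$ containing a power of $t$ factors through $\X'$. Let $\Ti\to\X(d)$ be a morphism with $\Ti$ non-empty and $\mu_d$-regular. The ideal $\fa\OO_{\Ti}$ is $\mu_d$-stable. By Lemma~\ref{ideals} it is invertible on a non-empty stable open part, and this part lifts to $\X'(d)$. So $\X'(d)\to\X(d)$ is a N\'eron morphism. By Theorem-Definition~\ref{gauge} we may assume that $\X'=\X$.

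\medskip\noindent
\textit{Construction of a model.}
Fix $J$ and $\nu\in\Z_{>0}^J$ with $\sum\nu_iN_i=d$. Take an affine open $\Spf B\subset\X\setminus\bigcup_{i\notin J}E_i$ on which $t=u\prod_{i\in J}x_i^{N_i}$. Put
\[
Q_\infty=\Spf B\{s,y_i^{\pm1}\}_{i\in J}/(x_i-s^{\nu_i}y_i)_{i\in J},\qquad v=u\prod_{i\in J}y_i^{N_i}.
\]
On $Q_\infty$ we have $t-s^d=s^d(v-1)$. Let $\Ui^\nu\subset Q_\infty$ be given by $v=1$. The elements $s$, $(x_i-s^{\nu_i}y_i)_{i\in J}$, $v-1$ form a regular sequence. Permuting it, we see that $\Ui^\nu$ is flat over $R(d)$.

A morphism from a formal $R(d)$-scheme to this chart of $\X(d)$ lifts to $\Ui^\nu$ if and only if each $x_i$ pulls back to a unit times $s^{\nu_i}$. Hence the charts glue to a formal scheme $\Ui^\nu\to\X(d)$. The group $\mu_d$ acts on it, with weight $\nu_i$ on $y_i$. Its generic fiber is the open subspace $\{|x_i|=|s|^{\nu_i}\}$, and these subspaces are disjoint for different pairs $(J,\nu)$.

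Let $\mathcal N$ be the fiber product over $E_J^o$ of the line bundles $\OO(E_i)|_{E^o_J}$, $i\in J$, with their zero sections removed. It is regular, with fiber coordinates $y_i$, and $U_0^\nu=\{v=1\}\subset\mathcal N$. Let $\Gm$ act on $\mathcal N$ with weights $\nu_i$. Then $v:\mathcal N\to\Gm$ has weight $d$. Hence $[U_0^\nu/\mu_d]=[\mathcal N/\Gm]$, and $\Ui^\nu$ is $\mu_d$-regular.

Let $\Ti\to\X(d)$ be as in the first step. By Lemma~\ref{ideals}, on a non-empty stable open part the ideal of each $E_i$ pulls back to some $(s^{\nu_i})$ with $\nu_i\ge0$. Then $\sum\nu_iN_i=d$, and this part lifts to $\Ui^\nu$, with $J=\{i\mid\nu_i>0\}$. Thus $\coprod_{J,\nu}\Ui^\nu$ is a $\mu_d$-regular weak N\'eron model of $\X(d)$.

\medskip\noindent
\textit{The order of $\omega(d)$.}
The map $Q_\infty\to\Spf B\{s\}$ has Jacobian ideal $(s^{\sum\nu_i})$. It pulls back the equation $t-s^d$ of $\X(d)$ to $s^d$ times the equation $v-1$ of $\Ui^\nu$. By adjunction, the canonical sheaf of $\X(d)$ pulls back to $s^{\sum\nu_i-d}$ times that of $\Ui^\nu$. This holds over $R$, and hence over $R(d)$, because both sheaves change by the same factor $\omega_{R(d)/R}$. So on $U_0^\nu$ we have
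\[
\ord(\omega(d))=\sum\nu_ia_i+\sum\nu_i-d=\sum\nu_iw_i.
\]

\medskip\noindent
\textit{The class of the special fiber.}
Setting $z=\prod y_i^{N_i/m_J}$ defines a morphism $U_0^\nu\to\widetilde E_J^o$. It is equivariant for the power map $\mu_d\to\mu_{m_J}$, since $z$ has weight $d/m_J$. It is a torsor under the kernel of the character $(N_i/m_J)_{i\in J}$ of $\Gm^J$. This character is primitive, so its kernel is a split torus of rank $|J|-1$. The action of this torus commutes with that of $\mu_d$. Hence $U_0^\nu$ is a fiber product over $\widetilde E^o_J$ of $|J|-1$ equivariant line bundles with their zero sections removed, and
\[
[U_0^\nu]=(\LL-1)^{|J|-1}[\widetilde E_J^o].
\]
This proves the first formula. The second follows by summing over $d$.
\end{proof}

\section{Application to the motivic zeta function}

\noindent
Let $k$ be a perfect field, and let $X$ be a smooth irreducible $k$-variety of dimension $m+1$. Let $\omega$ be a generator of $\Omega^{m+1}_{X/k}$, and let $f:X\to\A^1_k$ be dominant. The completion $\X$ of $X$ along $X_0=f^{-1}(0)$ is the hypersurface $\{f=t\}$ in $X\times_k\Spf k[\![t]\!]$. Its generic fiber is regular, but it need not be smooth. The \emph{Gelfand--Leray form} $\omega/df$ is the gauge form on $X_\eta$ obtained from $\omega/(f-t)$ by adjunction.

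Let $\mathcal X_{d,1}$ be the closed subscheme of the $d$-th jet scheme of $X$ defined by $f(\psi(s))\equiv s^d$ modulo $s^{d+1}$. The group scheme $\mu_d$ acts on it by $\psi(s)\mapsto\psi(\xi s)$. Following \cite{DL01}, put
\[
Z(f;T)=\sum_{d>0}[\mathcal X_{d,1}]\LL^{-(m+1)d}T^d\in\M^{\hat\mu}_{X_0}[\![T]\!].
\]

\begin{thm}\label{comparison}
We have $S(\X,\frac{\omega}{df};T)=\LL^{-m}Z(f;\LL T)$ in $\M^{\hat\mu}_{X_0}[\![T]\!]$.
\end{thm}

\begin{proof}
Fix $d>0$. We must show that the $d$-th coefficient of the left side is $[\mathcal X_{d,1}]\LL^{-m(d+1)}$.

\medskip\noindent
\textit{Construction of a model.}
Put $P^0_\infty=X\times_k\Spf k[\![s]\!]$. Let $\Gm$ act on it, trivially on $X$ and by $s\mapsto\lambda^{-1}s$. Then $\X(d)$ is the $\mu_d$-stable hypersurface $\{f=s^d\}$.

For $j\le d$ we construct smooth formal $k[\![s]\!]$-schemes $P^j_\infty$ with $\Gm$-action on which $f/s^j$ is a regular function. Given $P_\infty^j$, stratify the $\Gm$-variety $\{f/s^j=0\}\subset P^j_0$. The strata are smooth, because $\Gm$ is smooth and $k$ is perfect. Let $P^{j+1}_\infty$ be the disjoint union of the dilatations of $P^j_\infty$ along these strata. It is smooth by Lemma~\ref{dil}, and $f/s^j$ is divisible by $s$ on it. Let $e_j$ be the order of the Jacobian of the generic open immersion $P^j_\infty\to P^0_\infty$.

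Put $v=f/s^d$ on $P_\infty^d$, and let $\Ui=\{v=1\}$. The connected components of $P^d_0$ are $\Gm$-stable, and $v$ has weight $d$. So $v-1$ vanishes identically on none of them, and $\Ui$ is flat over $k[\![s]\!]$. Moreover $[U_0/\mu_d]$ is the open substack $\{v\neq0\}$ of $[P_0^d/\Gm]$. Hence $\Ui$ is $\mu_d$-regular. The map $\Ui\to\X(d)$ is a generic open immersion, since $U_\eta=P^d_\eta\cap X(d)_\eta$.

Let $\Ti\to\X(d)$ be a morphism with $\Ti$ non-empty and $\mu_d$-regular. Suppose that it lifts to $P^j_\infty$ for some $j<d$. Then $f/s^j=s^{d-j}$ vanishes on $T_0$. The chosen strata are $\mu_d$-stable. So, as in Lemma~\ref{tower}, a non-empty stable open part of $\Ti$ lifts to $P^{j+1}_\infty$. By induction such a part lifts to $P^d_\infty$, and $v=1$ on it. Thus $\Ui$ is a $\mu_d$-regular weak N\'eron model of $\X(d)$.

On $P^d_\infty$ we have $f-s^d=s^d(v-1)$. By adjunction, the pullback of $\omega/df$ has order $e_d-d$ on $U_0$. Therefore
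\begin{equation}\label{coefficient}
\int_{\X(d)}\Big\lvert\frac{\omega}{df}(d)\Big\rvert=\LL^{d-m}\sum_{i}[U_0\cap e_d^{-1}(i)]\LL^{-i}.
\end{equation}

\medskip\noindent
\textit{Comparison with jets.}
The $d$-th jet scheme of $X$ is $\Gr_d(P^0_\infty)$, and $\lambda\in\Gm$ acts on it by $\psi(s)\mapsto\psi(\lambda s)$. Let $C^j\subset\Gr_d(P^j_\infty)$ be the scheme-theoretic inverse image of $\mathcal X_{d,1}$. It is a $\mu_d$-variety over $X_0$.

For $j<d$, the function $f/s^j$ vanishes on the image of $C^j$ in $P^j_0$. So the subschemes $C^j\times_{P_0^j}Z$, for the chosen strata $Z$, partition $C^j$. By Lemma~\ref{grdil}, $C^{j+1}$ is a disjoint union of $\mu_d$-affine bundles over these subschemes. The rank over $Z$ is the codimension of $Z$, which is $e_{j+1}-e_j$. Hence
\[
\sum_i[C^j\cap e_j^{-1}(i)]\LL^{-i}\in\M^{\mu_d}_{X_0}
\]
does not depend on $j$. For $j=0$ it is $[\mathcal X_{d,1}]$.

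On $P^d_\infty$ we have $f=s^dv$, so $C^d=\Gr_d(P^d_\infty)\times_{P^d_0}U_0$. This is obtained from $U_0$ by $d$ successive $\mu_d$-affine bundles of rank $m+1$. Thus
\[
[\mathcal X_{d,1}]=\LL^{(m+1)d}\sum_i[U_0\cap e_d^{-1}(i)]\LL^{-i}.
\]
Together with \eqref{coefficient}, this proves the theorem.
\end{proof}

\begin{rem}\label{wild}
Let $k$ have characteristic $p$, and take $f=x^p(1+x)$ on $X=\A^1\setminus\{-1\}$. Then $\X=\Spf k[\![x]\!]$ is its own embedded resolution, and $X_\eta$ is smooth. The jet $x=s$ lies in $\mathcal X_{p,1}$. By \eqref{positive}, the $p$-th coefficient of $S(\X,dx/df;T)$ therefore has non-zero image in $\M_k$.

On the other hand, $\X(p)$ has no point over any $k'[\![s]\!]$. For such a point, $x$ would have valuation one, while $x=(s/x-1)^p$. So the integral of \cite{LS} over $\X(p)$ is zero. Hence Theorems~\ref{explicit} and \ref{comparison} fail for any equivariant integral that gives back the usual one when the action is forgotten.
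\end{rem}

\begin{rem}
Theorem~\ref{comparison} fails over every imperfect field. Take $f=x^p-a$ on $\A^1$, with $a\in k\setminus k^p$. Then $\mathcal X_{1,1}$ is empty. But $X_0$ is regular, so the first coefficient of $S(\X,dx/df;T)$ is $[X_0]\neq0$.
\end{rem}

\end{document}
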